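\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=3cm,right=3cm,top=2.45cm,bottom=2.45cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sf}{\mathbb S}
\newcommand{\Dis}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\epi}{{\rm epi}}

\title[Symmetric minimax critical points without polarization]
{Symmetry of minimax critical points\\ without polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
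\subjclass[2020]{58E05; 35J50; 35B06}
\keywords{Minimax theorems, nonsmooth critical point theory, elliptic systems,
axial and radial symmetry, needle decomposition, Steenrod squares}

\begin{document}

\begin{abstract}
We prove symmetric minimax principles for rotation invariant integral functionals
of vector valued maps which are convex in the gradient. No condition is placed on
the coupling between the components. Under standard growth bounds, the mountain pass
level is unchanged when only axially symmetric paths are allowed. For lower
semi-continuous functionals, strictly convex in the gradient and satisfying the usual
hypotheses of nonsmooth critical point theory, a $k$-dimensional linking under $m$
integral constraints has an $O(N-k-m)$-invariant critical point at the minimax level.
For $m=0$ this group is optimal. For autonomous problems in $\R^N$ we obtain radial
symmetry.
\end{abstract}
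\maketitle

\section{Introduction and main results}

\subsection{Introduction}
The aim of this paper is to determine how much symmetry a minimax procedure inherits
from a rotation invariant functional
\begin{equation}\label{f}
f(u)=\int_\Omega L(x,u,Du)\,dx,\qquad u:\Omega\subset\R^N\to\R^d .
\end{equation}
The minimax is taken over all maps. This matters: restricting $f$ to symmetric maps
also produces critical points, but in general at a different level.

Van Schaftingen \cite{VS1,VS2} proved symmetric minimax principles for $C^1$
functionals, and Squassina \cite{Sq} extended the principle of \cite{VS1} to lower
semi-continuous functionals and applied it to quasi-linear equations. These results
assume that $f$ does not increase under polarization. Since a polarization sorts
two values of $u$, this assumption needs an order on the target which is respected by
$L$. It is natural for scalar equations (see also \cite{BWW}), and it fails for
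general systems. The methods based on the maximum principle have the same limitation.
They cover cooperative systems \cite{DP} and two competing components \cite{TW}.

For \emph{minimizers} there is a theory which needs no order. Lopes \cite{Lo} and
Mari\c{s} \cite{Ma} cut a minimizer along a hyperplane which bisects the constraints,
and reflect one half. A similar argument, due to White, is used for soap bubbles
\cite{Hu}. In this way Mari\c{s} showed that, if the minimizers under $m$ integral
constraints are of class $C^1$, then they are $O(N-m)$-invariant. Saddle points have
been reached by this method when they can be described as constrained minimizers,
thanks to a scaling or to a special structure of $L$ \cite{LM,BJM,JS}. To our
knowledge, no symmetric minimax principle for general systems has been available.

We show that the polarization inequality can be dropped. Rotation invariance and
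convexity in the gradient are enough, and each minimax parameter costs one dimension
of symmetry, just as a constraint does. In particular, \emph{the mountain pass level
can always be computed on axially symmetric maps} (Theorem~\ref{main1}). The nonsmooth
principle for higher dimensional linking is Theorem~\ref{main2}. Theorem~\ref{main3}
gives radial symmetry in $\R^N$.

The obstacle is one of continuity. For a single map, one of the two reflected halves
has no more energy than the map itself. Along a family of maps the better half jumps
from one side to the other. We let the hyperplane vary, and prove that the set of all
good choices still carries the topology of the family (Lemma~\ref{select}). This is a
parametrized Borsuk--Ulam theorem in the spirit of Dold \cite{Do}. Its proof uses
Steenrod squares, which were brought into minimax problems for cycles by Guth
\cite{Gu}. For Theorem~\ref{main1} we then carry out, along a whole path, the
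decomposition of the sphere into needles of Gromov and Milman \cite{GM}, with cuts
arranged as in Gromov \cite{Gr}. For Theorem~\ref{main2} we combine finitely many
reflections with the classical change of angle $\theta\mapsto\theta/2$. Neither
regularity of solutions nor unique continuation is used.

\subsection{The main results}

\subsubsection{Assumptions on $L$}
Let $N\ge2$, $d\ge1$ and $1<p<\infty$. Let $\Omega$ be a ball or an annulus centered
at the origin, and let $X$ be $W^{1,p}_0(\Omega,\R^d)$ or $W^{1,p}(\Omega,\R^d)$.
Fix $q\in[1,\infty)$ such that $X$ embeds continuously in $L^q$. We assume that
$L:\overline\Omega\times\R^d\times\R^{d\times N}\to\R$ is continuous and that
\begin{gather}
L(Rx,s,\xi R^T)=L(x,s,\xi)\quad\text{for all $R\in O(N)$},\label{inv}\\
\xi\mapsto L(x,s,\xi)\ \text{is convex},\label{cvx}\\
L(x,s,\xi)\ge -C(1+|s|^q).\label{low}
\end{gather}
Then $f:X\to\R\cup\{+\infty\}$ is lower semi-continuous. It is continuous if also
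\begin{equation}\label{up}
L(x,s,\xi)\le C(1+|s|^q+|\xi|^p).
\end{equation}
The integrands $j(u,|\nabla u|)-G(|x|,u)$ of \cite{Sq} satisfy
\eqref{inv}--\eqref{low}, but need not satisfy \eqref{up}.

We call $u$ \emph{$O(n)$-invariant} if there is an $n$-dimensional subspace $E$ such
that $u\circ R=u$ for every $R\in O(N)$ which fixes $E^\perp$ pointwise. For $n=N-1$
we say that $u$ is \emph{axially symmetric} about $E^\perp$. Critical points and the
Palais--Smale condition $(PS)_c$ refer to the weak slope $|df|$, recalled in
Section~\ref{nonsmooth}. For $C^1$ functionals they have the usual meaning.

\subsubsection{The mountain pass level}

\begin{theorem}\label{main1}
Assume \eqref{inv}--\eqref{up} and fix an axis through the origin. For every
$\gamma\in C([0,1],X)$ and $\eps>0$ there is a path $\tilde\gamma\in C([0,1],X)$ of
maps which are axially symmetric about this axis, such that
\[
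\max f\circ\tilde\gamma\le\max f\circ\gamma+\eps,\qquad
f(\tilde\gamma(i))\le f(\gamma(i))+\eps\quad(i=0,1),
\]
and $\tilde\gamma(i)=\gamma(i)$ whenever $\gamma(i)$ is radial.

In particular, let $u_0$ be radial, and let $\Gamma\neq\emptyset$ be the class of
paths from $u_0$ to a given radial map $u_1$, or the class of paths from $u_0$ to
$\{f<f(u_0)\}$. Then $c=\inf_{\Gamma}\max f\circ\gamma$ does not change if only axially
symmetric paths are allowed. If $c>f(u_0)$, if $c>f(u_1)$ in the first case, and if
$(PS)_c$ holds, then $f$ has an axially symmetric critical point at level $c$.
\end{theorem}

For example, the system $-\Delta u=\nabla_sF(|x|,u)$ in $\Omega$, $u=0$ on
$\partial\Omega$, has an axially symmetric solution at the mountain pass level for
\emph{every} subcritical $F$ which satisfies the hypotheses of Ambrosetti and
Rabinowitz \cite{AR}. The number of equations and the signs of the couplings are
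arbitrary.

\subsubsection{Linking, constraints and nonsmooth functionals}
Let $m\ge0$. Let $G:\overline\Omega\times\R^d\to\R^m$ be continuous, radial in $x$,
with $|G(x,s)|\le C(1+|s|^q)$. For $g_0\in\R^m$ set
\[
M=\Big\{u\in X:\int_\Omega G(x,u)\,dx=g_0\Big\},
\]
so that $M=X$ if $m=0$. We regard $f$ as a function on the complete metric space $M$.
Throughout, $H^*$ is \v Cech cohomology with coefficients in $\Z_2$, and $\Dis^k$ is
the closed unit ball of $\R^k$.

\begin{definition}\label{adm}
Let $k\ge1$ and $\gamma_0\in C(\Sf^{k-1},M)$. An \emph{admissible family} consists of
a compact metric pair $(T,B)$ and continuous maps $\Psi:(T,B)\to(\Dis^k,\Sf^{k-1})$
and $\gamma:T\to M$, such that $\gamma=\gamma_0\circ\Psi$ on $B$ and
$\Psi^*:H^k(\Dis^k,\Sf^{k-1})\to H^k(T,B)$ is nonzero. We put
\[
a(\gamma_0)=\sup f\circ\gamma_0,\qquad
c(\gamma_0)=\inf\{\sup f\circ\gamma:\ \gamma\text{ admissible}\}.
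\]
\end{definition}

Every extension of $\gamma_0$ to $\Dis^k$ is admissible. Lower bounds come from the
usual degree argument: if $h:M\to\R^k$ is continuous and $h\circ\gamma_0$ is the
identity, then $h$ vanishes somewhere on each admissible family. For $k=1$ the
condition on $\Psi$ says that a connected component of $T$ meets both parts
$B\cap\Psi^{-1}(\pm1)$ of $B$. Hence, for continuous $f$ on $M=X$, the number
$c(\gamma_0)$ is then the classical mountain pass level.

As in \cite{Sq}, we use the following condition on the function
$\cG_f(u,\lambda)=\lambda$ on the epigraph of $f$:
\begin{equation}\label{key}
|d\cG_f|(u,\lambda)=1\quad\text{whenever $f(u)<\lambda$}.
\end{equation}
It holds for every continuous $f$.

\begin{theorem}\label{main2}
Assume \eqref{inv}--\eqref{low} and \eqref{key}, with $L$ strictly convex in $\xi$.
Let $\gamma_0\in C(\Sf^{k-1},M)$ take radial values. Suppose that
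$a(\gamma_0)<c:=c(\gamma_0)<\infty$ and $n:=N-k-m\ge1$.
\begin{enumerate}
\item[(a)] If $(PS)_c$ holds, then $f$ has an $O(n)$-invariant critical point in $M$
at level $c$.
\item[(b)] If $f$ is continuous and $\gamma$ is admissible with $\max f\circ\gamma=c$,
then some $\gamma(t)$ with $f(\gamma(t))=c$ coincides, on a nonempty open subset of
$\Omega$, with an $O(n)$-invariant critical point at level $c$.
\end{enumerate}
\end{theorem}

Consider a semilinear system with a locally Lipschitz nonlinearity and bounded
solutions, so that unique continuation holds. Then (b) shows that \emph{every} solution
which is the only highest point of an optimal family is $O(n)$-invariant.

The group in Theorem~\ref{main2} is optimal for $m=0$ and every $k$. Let $\mu_1$ be
the first positive Neumann eigenvalue of the unit ball $B_1$.

\begin{proposition}\label{sharp}
Let $1\le k\le N$ and $X=H^1(B_1,\R^k)$. Let $\gamma_0(t)$ be the constant map
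$t\in\Sf^{k-1}$, and let
\[
f(u)=\int_{B_1}\tfrac12|Du|^2+\tfrac\mu4(1-|u|^2)^2\,dx .
\]
If $\mu-\mu_1>0$ is small, then $0=a(\gamma_0)<c(\gamma_0)<\infty$, and no critical
point at level $c(\gamma_0)$ is $O(N-k+1)$-invariant.
\end{proposition}

\subsubsection{The whole space}
Translation invariance gives one more dimension of symmetry, and compactness as well.

\begin{theorem}\label{main3}
Let $\Omega=\R^N$, $1<p<N$, $p^*=Np/(N-p)$ and $X=W^{1,p}(\R^N,\R^d)$. Let $L=L(s,\xi)$
be continuous and strictly convex in $\xi$, and assume \eqref{inv} and
$|L(s,\xi)|\le C(|s|^p+|s|^{p^*}+|\xi|^p)$. Let $\Gamma\ne\emptyset$ be the class of
paths from $0$ to $\{f<0\}$, and suppose that $c=\inf_\Gamma\max f\circ\gamma>0$.
Then there is a sequence $(u_h)$ with $f(u_h)\to c$ and $|df|(u_h)\to0$ which has the
following property. If it is bounded, then a subsequence converges to a radial map,
weakly in $X$ and strongly in $L^r(\R^N)$ for every $p<r<p^*$.
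\end{theorem}

This extends to arbitrary systems the substitute for concentration compactness
described in \cite{VS1,Sq}. An application is given in Remark~\ref{appl}.

\begin{remark}
Our results do not give monotonicity in the radial or angular variable, which
polarization provides when it applies. We prove equality of the symmetric and the
unrestricted levels only in the setting of Theorem~\ref{main1}. When $k\ge2$, or when
$f$ is not continuous, $c(\gamma_0)$ may be smaller than the level defined by discs
alone, and we make no claim about the latter.
\end{remark}

\section{Tools from symmetrization theory}

\subsection{Contractions}
Here $\|A\|$ denotes the operator norm.

\begin{lemma}\label{contr}
Let $x,y\in\overline\Omega$ with $|x|=|y|>0$, and let $A\in\R^{N\times N}$ satisfy
$Ax=y$ and $\|A\|\le1$. Then $L(x,s,\xi A)\le L(y,s,\xi)$.
\end{lemma}

\begin{proof}
Equality in the Cauchy--Schwarz inequality gives $A^Ty=x$. So $A$ maps $x^\perp$ into
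$y^\perp$ as a contraction. By the singular value decomposition, $A$ is a convex
combination of matrices $R\in O(N)$ with $Rx=y$. For these, \eqref{inv} gives
$L(x,s,\xi R)=L(y,s,\xi)$. We conclude by \eqref{cvx}.
\end{proof}

\subsection{Choosing the better half}
We use two facts from algebraic topology. Let $\cS$ be a compact metric space with a
free involution $z\mapsto-z$. Let $P=\cS/\pm$, and let $w\in H^1(P)$ be the class of
the double cover.

\smallskip\noindent\emph{Steenrod's square.} For closed $D\subset\cS$ and $k\geq1$
there is a map
\[
\cN:H^k(\cS,D)\to H^{2k}\big(P,(D\cup-D)/\pm\big)
\]
which commutes with the restrictions given by shrinking $D$. If $D=-D$ and $\eta$ is
the pull-back of $\bar\eta\in H^k(P,D/\pm)$, then
\begin{equation}\label{steenrod}
\cN(\eta)=\sum_{i=0}^k w^{k-i}\,Sq^i\bar\eta,\qquad Sq^0\bar\eta=\bar\eta .
\end{equation}
Indeed, represent $\eta$ by a map $\psi:(\cS,D)\to(K,*)$, where $K=K(\Z_2,k)$, and take
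an equivariant map $\kappa:\cS\to\Sf^\infty$. Then $\cN(\eta)$ is the pull-back, under
$[z]\mapsto[\kappa(z),\psi(z)\wedge\psi(-z)]$, of the external square of the
fundamental class, a class on $(\Sf^\infty\times_{\Z_2}K\wedge K)/\R P^\infty$.
Formula \eqref{steenrod} is the definition of the squares $Sq^i$; see
\cite[Section 4.L]{Ha}.

\smallskip\noindent\emph{The Leray--Hirsch theorem.} Let $\cS$ be the sphere bundle of
a Euclidean vector bundle of rank $r$ over a compact metric pair $(T,B)$, and let $P_B$
be the part of $P$ over $B$. Then every element of $H^*(P,P_B)$ can be written in
exactly one way as $\sum_{i<r}w^i\beta_i$ with $\beta_i\in H^*(T,B)$; see \cite{Do}.

\begin{lemma}\label{select}
Let $\pi:\cS\to T$ be such a sphere bundle, with $r\ge k+m+1$ and $k\geq1$. Let
$g:\cS\to\R^m$ be continuous and odd, and let $Z=g^{-1}(0)$. Let $C\subset Z$ be closed,
with $C\cup-C=Z$. Then
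\[
\pi^*:H^k(T,B)\to H^k(C,C\cap\pi^{-1}B)
\]
is injective.
\end{lemma}

\begin{proof}
Put $\cS_B=\pi^{-1}B$, and let $\alpha$ be in the kernel. By excision and the exact
sequence of the triple $(\cS,C\cup\cS_B,\cS_B)$, the class
$\pi^*\alpha\in H^k(\cS,\cS_B)$ is the restriction of some
$\eta\in H^k(\cS,C\cup\cS_B)$. Then $\cN(\eta)\in H^{2k}(P,(Z/\pm)\cup P_B)$. By
\eqref{steenrod}, its restriction to $(P,P_B)$ is
\[
\beta=\sum_{i=0}^kw^{k-i}Sq^i\alpha .
\]
By continuity of \v Cech cohomology, $\beta$ comes from $H^{2k}(P,U)$ for some closed
neighborhood $U$ of $(Z/\pm)\cup P_B$. Let $U'$ be the closure of $P\setminus U$. Over
$U'$, the map $g/|g|$ is an odd map to $\Sf^{m-1}$, and $U'=\emptyset$ if $m=0$. So
$w^m$ vanishes on $U'$ and comes from $H^m(P,U')$. Since $U\cup U'=P$, we obtain
\[
0=w^m\beta=\sum_{i=0}^kw^{m+k-i}Sq^i\alpha\quad\text{in }H^*(P,P_B).
\]
All exponents are smaller than $r$, and the coefficient of $w^{m+k}$ is $\alpha$.
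Hence $\alpha=0$.
\end{proof}

\subsection{Folding}
This subsection and the next also apply in the setting of Theorem~\ref{main3}, with
$m=0$. For a unit vector $e$, let $u^e$ be the map which equals $u$ on
$\{x\cdot e>0\}$ and is even with respect to $e^\perp$. The map $(u,e)\mapsto u^e$ is
continuous into $X$, because rotations act continuously on $X$. By \eqref{inv},
\begin{equation}\label{half}
f(u^e)+f(u^{-e})=2f(u),
\end{equation}
and the same identity holds for $\int G(x,u)\,dx$.

\begin{proposition}\label{fold}
Let $(T,B)$ be a compact metric pair and $0\ne\alpha\in H^k(T,B)$, $k\geq1$. Let
$\gamma:T\to M$ and $\lambda:T\to\R$ be continuous, with $f\circ\gamma\le\lambda$.
Suppose that $n=N-k-m\ge1$. Then there are a compact metric space $T'$, continuous maps
$\pi:T'\to T$ and $v:T'\to M$, and a continuous orthonormal frame $e_1,\dots,e_n$ of
vectors of $\R^N$ on $T'$, such that:
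\begin{enumerate}
\item $\pi^*\alpha\ne0$ in $H^k(T',\pi^{-1}B)$;
\item $v(z)$ is even with respect to each $e_i(z)^\perp$, and it equals $\gamma(\pi z)$
on the orthant $\{x\cdot e_i(z)>0,\ 1\le i\le n\}$;
\item $f(v(z))\le\lambda(\pi z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that all this has been achieved with $j<n$ vectors, the case $j=0$ being
trivial. The bundle $\{e_1(z),\dots,e_j(z)\}^\perp$ over $T'$ has rank
$N-j\ge k+m+1$. On its sphere bundle, the function
\[
g(z,e)=\int_\Omega G(x,v(z)^e)\,dx-g_0
\]
is odd in $e$. Let $C$ be the set where $g=0$ and $f(v(z)^e)\le\lambda(\pi z)$. It is
closed because $f$ is lower semi-continuous, and $C\cup-C=g^{-1}(0)$ by \eqref{half}.
By Lemma~\ref{select}, we may replace $T'$ with $C$ and $v$ with $v(z)^e$, and set
$e_{j+1}=e$. The earlier symmetries are kept, since $e\perp e_i$.
\end{proof}

\subsection{Unfolding}
Assume that $L$ is strictly convex in $\xi$. Choose coordinates in which
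$e_1,\dots,e_n$ are the first $n$ basis vectors. For $1\le j<n$ write
$(x_j,x_{j+1})=(\rho\cos\theta,\rho\sin\theta)$ with $|\theta|\le\pi$. Let $\tau_j(x)$
be the unit vector in the direction of $\partial_\theta$. Let $\Theta_j$ be the map of
$\R^N$ which replaces $\theta$ with $|\theta|/2$ and keeps $\rho$ and the other
coordinates. It sends each half-space $\{\pm x_{j+1}>0\}$ onto $\{x_j>0,\ x_{j+1}>0\}$
in a bi-Lipschitz way. Its Jacobian has absolute value $1/2$, and $|\Theta_jx|=|x|$.
Hence
\begin{equation}\label{meas}
\int_\Omega\varphi\circ\Theta_j\,dx=\int_\Omega\varphi\,dx
\quad\text{if $\varphi$ is even in $x_j$ and $x_{j+1}$}.
\end{equation}
For $v\in X$ even in $x_1,\dots,x_n$, define
\[
v_0=v,\qquad v_j=v_{j-1}\circ\Theta_j,\qquad \cU v=v_{n-1}.
\]
Each $v_j$ is even in $x_{j+1},\dots,x_n$, so \eqref{meas} applies at every step. The
operator $\cU$ is linear and fixes radial maps. It preserves $\int G(x,v)\,dx$ and all
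$L^r$ norms, and $\|\cU v\|_X$ is comparable to $\|v\|_X$.

For a unit vector $\tau\perp x$, let
\[
\Delta(x,\tau,s,\xi)=L(x,s,\xi)-L\big(x,s,\xi(I-\tfrac12\tau\otimes\tau)\big).
\]
We have $I-\frac12\tau\otimes\tau=\frac34I+\frac14R_\tau$, where the reflection
$R_\tau=I-2\tau\otimes\tau$ fixes $x$. By \eqref{inv} and strict convexity,
\begin{equation}\label{gainpos}
\Delta\ge0,\qquad\text{and $\Delta>0$ if $\xi\tau\ne0$}.
\end{equation}
Almost everywhere, $D\Theta_j(x)=(I-\frac12\tau\otimes\tau)R$, where
$\tau=\tau_j(\Theta_jx)$, $R\in O(N)$ and $Rx=\Theta_jx$. So, if $f(v)<\infty$,
\eqref{inv} and \eqref{meas} give
\[
f(v_j)=f(v_{j-1})-\int_\Omega\Delta(x,\tau_j,v_{j-1},Dv_{j-1})\,dx .
\]
Therefore
\begin{equation}\label{gain}
f(\cU v)\le f(v)-\cA(v),\qquad
\cA(v):=\sum_{j=1}^{n-1}\int_\Omega
\min\{1,\Delta(x,\tau_j,v_{j-1},Dv_{j-1})\}\,dx .
\end{equation}
Both $\cU v$ and $\cA(v)$ depend continuously on $v$ and on the frame. For $\cA$ this
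follows by dominated convergence, thanks to the truncation at $1$; in $\R^N$ we use the
growth bound on $L$. If $n=1$, then $\cU v=v$ and $\cA=0$.

\begin{lemma}\label{rigid}
Let the maps $v^h\in X$ be even in $x_1,\dots,x_n$. Suppose that
$v^h\rightharpoonup v$ in $X$ and $\cA(v^h)\to0$. Then $v$ is $O(n)$-invariant and
$\cU v^h\rightharpoonup v$. In the setting of Theorem~\ref{main3}, if $n=N$, we also
have $\cU v^h\to v$ in $L^r(\R^N)$ for $p<r<p^*$.
\end{lemma}

\begin{proof}
By \eqref{gainpos} and compactness, $\Delta$ has a positive lower bound on each set
$\{|s|+|\xi|\le K,\ |\xi\tau|\ge\delta\}$. The maps $v^h_{j-1}$ are bounded in $X$, so
\begin{equation}\label{inmeas}
Dv^h_{j-1}\,\tau_j\to0\quad\text{in measure, for $1\le j<n$}.
\end{equation}
Suppose that $v^h_{j-1}\rightharpoonup v$, as is the case for $j=1$. Then
\eqref{inmeas} gives $Dv\,\tau_j=0$. So $v$ is invariant under the rotations of the
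plane $(x_j,x_{j+1})$, and $v^h_j\rightharpoonup v\circ\Theta_j=v$. By induction this
holds for all $j<n$. These rotations generate $SO(n)$, and $v$ is even in $x_1$. This
proves the first assertion.

For the second, suppose that $|y^h|\to\infty$ and $v^h(\cdot+y^h)\rightharpoonup U$.
We claim that $U=0$. Pass to a subsequence such that $|y^h_i|\to\infty$ for some $i$,
while the earlier coordinates of $y^h$ converge. After translating $U$, we may assume
that these coordinates vanish. Let $j=\max\{i-1,1\}$.

For $l<j$, both $\Theta_l$ and $\tau_l$ are compatible with the translation by $y^h$,
which has no component in the plane $(x_l,x_{l+1})$. The argument above then gives
$v^h_{j-1}(\cdot+y^h)\rightharpoonup U$. On the other hand,
$|(y^h_j,y^h_{j+1})|\to\infty$. So, along a subsequence, $\tau_j(\cdot+y^h)$ converges
locally uniformly to a constant unit vector $\tau$. By \eqref{inmeas}, $DU\tau=0$.
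Since $U\in L^p$, the claim follows.

Thus $(v^h-v)(\cdot+y^h)\rightharpoonup0$ for every sequence $(y^h)$. By Lions' lemma
\cite[Lemma I.1]{Li}, $v^h\to v$ in $L^r$. Finally,
$\|\cU v^h-v\|_{L^r}=\|\cU(v^h-v)\|_{L^r}=\|v^h-v\|_{L^r}$.
\end{proof}

\subsection{Needles}
Let $\nu$ be the probability measure on $[0,\pi]$ proportional to
$\sin^{N-2}\theta\,d\theta$. A \emph{needle} is a curve
\[
\sigma(\theta)=\cos\varphi(\theta)\,b_1+\sin\varphi(\theta)\,b_2,\qquad\theta\in[0,\pi],
\]
where $b_1,b_2\in\R^N$ are orthonormal and $\varphi$ is nondecreasing and $1$-Lipschitz.
The set $\Sigma$ of needles is compact for uniform convergence. The image measure
$\sigma_\#\nu$ depends continuously on $\sigma$. It determines $\sigma$ up to the
reversal $\theta\mapsto\pi-\theta$, because $\varphi$ is the quantile function of
$\varphi_\#\nu$, reparametrized by $\nu$.

For a closed convex cone $K$ with nonempty interior, let $\mu_K$ be the normalized
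surface measure on $K\cap\Sf^{N-1}$. The next lemma belongs to the circle of ideas of
\cite{GM,Gr}. We include a proof.

\begin{lemma}\label{needle}
Let $N\ge3$. Suppose that $K_h\cap\overline B_1$ converges, in the Hausdorff metric, to
a subset of a two-dimensional subspace $E$, and that $\mu_{K_h}\to\mu$ weakly. Then
$\mu=\sigma_\#\nu$ for a needle $\sigma$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $E$. On $K_h$ we have
$|x-\Pi x|\le o(1)|x|$. For large $h$ and $y\in E$, let $\rho_h(y)$ be the
$(N-2)$-dimensional volume of $K_h\cap\Pi^{-1}(y)$. By the Brunn--Minkowski inequality,
$\rho_h^{1/(N-2)}$ is concave on the cone $\Pi K_h$. It is also homogeneous of degree one.

Let $\mu_h'$ be the probability measure on the unit circle of $E$ with density
proportional to $\rho_h$. It is the law of $\Pi x/|\Pi x|$ for $x$ uniform in
$K_h\cap\{|\Pi x|<1\}$. This set lies between $K_h\cap B_1$ and $K_h\cap B_{1+o(1)}$,
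so $\mu'_h\to\mu$. Since $\Sigma$ is compact, it suffices to prove the lemma for
$\mu_h'$.

Let $\rho$ be the density of $\mu_h'$ in the angular variable. It is positive on an
open arc $J$, and we write $\Phi$ for its distribution function. Put
$s(\theta)=\sin^{N-2}\theta$ and $S(\theta)=\int_0^\theta s$. Fix $x\in J$. A supporting
linear function of $\rho_h^{1/(N-2)}$ at $x$ gives $b>0$ and $\theta_0\in(0,\pi)$ such
that, for all $y\in J$,
\[
y-x+\theta_0\in(0,\pi),\qquad \rho(y)\le b\,s(y-x+\theta_0),
\]
with equality for $y=x$. Hence
\[
\frac{\rho(x)}{\Phi(x)}\ge\frac{s(\theta_0)}{S(\theta_0)},\qquad
\frac{\rho(x)}{1-\Phi(x)}\ge\frac{s(\theta_0)}{S(\pi)-S(\theta_0)} .
\]
Since $s$ is log-concave, $s/S$ is nonincreasing and $s/(S(\pi)-S)$ is nondecreasing.
Define $\theta$ by $\Phi(x)=S(\theta)/S(\pi)$. Use the first inequality if
$\theta\ge\theta_0$ and the second if $\theta\le\theta_0$. In both cases
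$\rho(x)\ge s(\theta)/S(\pi)$. So $\varphi=\Phi^{-1}\circ(S/S(\pi))$ satisfies
$0\le\varphi'\le1$, and it defines the required needle.
\end{proof}

\section{Tools from nonsmooth critical point theory}\label{nonsmooth}

\subsection{Preliminary notions and results}
We follow \cite{CDM,DM}. Let $g$ be a continuous function on a metric space $Y$. The
\emph{weak slope} $|dg|(y)$ is the supremum of the $\varsigma\ge0$ for which there are
$\delta>0$ and a continuous map $\eta:B_\delta(y)\times[0,\delta]\to Y$ with
\[
d(\eta(z,t),z)\le t,\qquad g(\eta(z,t))\le g(z)-\varsigma t .
\]
It is lower semi-continuous in $y$. For lower semi-continuous $f$, the set
$\epi f=\{(u,\lambda)\in M\times\R:f(u)\le\lambda\}$ is complete in the Euclidean
product metric. One defines
\[
|df|(u)=\frac{\varsigma}{\sqrt{1-\varsigma^2}},\qquad \varsigma=|d\cG_f|(u,f(u)).
\]
For continuous $f$ the two definitions agree. A point is \emph{critical} if $|df|(u)=0$.
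Condition $(PS)_c$ requires that every sequence with $f(u_h)\to c$ and
$|df|(u_h)\to0$ has a convergent subsequence.

If such a sequence converges to $u$, then $|d\cG_f|(u,c)=0$. Under \eqref{key} it
follows that
\begin{equation}\label{limit}
f(u)=c,\qquad |df|(u)=0 .
\end{equation}

We need the following deformation result \cite[Theorem 2.11]{CDM}. Let $Y$ be complete,
let $C\subset Y$ be closed, and suppose that $|dg|(y)>\varsigma>0$ whenever
$d(y,C)\le\delta$. Then there is a continuous map $\eta:Y\to Y$ such that
$g\circ\eta\le g$ on $Y$, $g\circ\eta\le g-\varsigma\delta$ on $C$, and $\eta(y)=y$
whenever $d(y,C)\ge\delta$.

\subsection{The non-symmetric minimax lemma}
This is a variant of the quantitative minimax theorem of \cite{Sq}. Here $\gamma_0$
need not be radial.

\begin{lemma}\label{minimax}
Assume \eqref{key}. Let $a=a(\gamma_0)$ and $a<b\le c(\gamma_0)$. Let $\eps>0$ and
$\delta=\sqrt{2\eps}$ satisfy $\delta<1$ and $\eps+\delta<b-a$. Let $\gamma:T\to M$ be
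admissible, and let $\lambda\in C(T)$ satisfy $f\circ\gamma\le\lambda\le b+\eps$. Then
there are $z\in T$ and $u\in M$ with
\[
\lambda(z)\ge b-\eps,\quad \|u-\gamma(z)\|_X\le\delta,\quad
|f(u)-b|\le\eps+\delta,\quad |df|(u)\le\frac{\delta}{\sqrt{1-\delta^2}} .
\]
\end{lemma}

\begin{proof}
Let $\hat T=(T\times\{0\})\cup(B\times[0,1])$ and $\hat B=B\times\{1\}$. The projection
$(\hat T,\hat B)\to(T,B)$ is an isomorphism in cohomology. Define
$\hat\gamma:\hat T\to\epi f$ by
\[
\hat\gamma(z,s)=\big(\gamma(z),\ \lambda(z)-s(\lambda(z)-a)^+\big).
\]
Let $C$ be the compact set $\hat\gamma(\hat T)\cap\{\cG_f\ge b-\eps\}$.

Suppose that $|d\cG_f|>\delta$ at all points within distance $\delta$ of $C$, and take
$\eta$ as above with $\varsigma=\delta$. It fixes $\hat\gamma(\hat B)$, where
$\cG_f\le a$. So the first component of $\eta\circ\hat\gamma$ is an admissible family.
On this family $f\le b+\eps-\delta^2=b-\eps<c(\gamma_0)$, which is absurd.

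Hence some $(u,\zeta)\in\epi f$ within distance $\delta$ of $C$ has
$|d\cG_f|(u,\zeta)\le\delta<1$. By \eqref{key}, $\zeta=f(u)$, and the assertions follow.
\end{proof}

\subsection{The symmetric minimax theorem}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\gamma:T\to M$ be admissible, and let $\lambda\ge f\circ\gamma$ be continuous.
Apply Proposition~\ref{fold} to the nonzero class in the image of $\Psi^*$. Then unfold
each $v(z)$ in its own frame. Folding and unfolding fix radial maps and preserve the
constraints. So
\[
z\mapsto\cU v(z),\qquad z\in T',
\]
is an admissible family, with the pair $(T',\pi^{-1}B)$ and the map $\Psi\circ\pi$. By
\eqref{gain}, the continuous function $\lambda(\pi z)-\cA(v(z))$ is a majorant of $f$
on this family. Suppose that $\lambda\le c+\eps$ with $\eps$ small. Then
Lemma~\ref{minimax}, with $b=c$, gives $z\in T'$ and $u\in M$ such that
\begin{equation}\label{out}
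\begin{gathered}
\lambda(\pi z)-\cA(v(z))\ge c-\eps,\qquad \|u-\cU v(z)\|_X\le\delta,\\
|f(u)-c|\le\eps+\delta,\qquad |df|(u)\le\delta/\sqrt{1-\delta^2}.
\end{gathered}
\end{equation}
In particular $\cA(v(z))\le2\eps$.

(a) Let $\eps_h\to0$. Choose admissible families with $f\circ\gamma_h\le c+\eps_h$, and
take $\lambda\equiv c+\eps_h$. We obtain a Palais--Smale sequence $(u_h)$ at level $c$
and maps $v^h$ with
\[
\|u_h-\cU v^h\|_X\to0,\qquad \cA(v^h)\to0 .
\]
Rotations are isometries of $M$ which preserve $f$. So we may assume that all the
frames are the standard one. By $(PS)_c$ and \eqref{limit}, a subsequence of $(u_h)$
converges to a critical point $u$ at level $c$. Then $\cU v^h\to u$, so $(v^h)$ is
bounded and has a weakly convergent subsequence. By Lemma~\ref{rigid}, its limit is $u$,
and $u$ is $O(n)$-invariant.

(b) Keep $\gamma$ fixed, take $\lambda=f\circ\gamma$, and let $\eps\to0$ in \eqref{out}.
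Since $T'$ is compact, we find $z\in T'$ such that $f(\gamma(\pi z))=c$ and
$\cA(v(z))=0$. By \eqref{limit}, $\cU v(z)$ is a critical point at level $c$.
Lemma~\ref{rigid}, applied to a constant sequence, shows that $v(z)=\cU v(z)$ and that
this map is $O(n)$-invariant. It coincides with $\gamma(\pi z)$ on an orthant.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main3} and of Proposition \ref{sharp}}

A \emph{continuum} is a compact connected set.

\subsection{Proof of Theorem~\ref{main1}}
Since $f$ is continuous, we may replace $\gamma$ with a nearby polygonal path with
vertices in $X\cap C^1(\overline\Omega)$. A radial endpoint is approximated by a smooth
radial map, and joined to it by a short segment of radial maps. So we assume that
$\gamma$ is continuous into $C^1(\overline\Omega)$. For $\omega\in\Sf^{N-1}$ let
\[
\ell(t,\omega)=|\Sf^{N-1}|\int_{\{r>0:\,r\omega\in\Omega\}}
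L\big(r\omega,\gamma(t)(r\omega),D\gamma(t)(r\omega)\big)\,r^{N-1}dr-f(\gamma(t)).
\]
This function is continuous, and its mean value over $\Sf^{N-1}$ is zero for every $t$.

\smallskip\noindent{\bf Step 1: repeated bisection.}
Let $N\ge3$, and let $V_1,\dots,V_j$ be three-dimensional subspaces of $\R^N$. Consider
points $z=(t,e_1,\dots,e_j)$, where $t\in[0,1]$ and $e_i$ is a unit vector of $V_i$.
Put
\[
K^0(z)=\R^N,\qquad K^i(z)=K^{i-1}(z)\cap\{x\cdot e_i\ge0\}.
\]
Let $T_j$ be the compact set of those $z$ for which
\[
|K^i(z)\cap B_1|=2^{-i}|B_1|,\qquad \int\ell(t,\cdot)\,d\mu_{K^i(z)}\le0
\qquad(1\le i\le j).
\]
We claim that the generator of $H^1([0,1],\{0,1\})$ has a nonzero pull-back to $T_j$,
relative to the part where $t\in\{0,1\}$.

To pass from $T_{j-1}$ to $T_j$, apply Lemma~\ref{select} to the trivial bundle with
fiber $V_j$, with $k=m=1$. The odd function $g(z,e)$ is the difference between the
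volumes of the two parts into which $e^\perp$ cuts $K^{j-1}(z)\cap B_1$. The integral
of $\ell(t,\cdot)$ is nonpositive on at least one of the two corresponding parts of the
sphere. Hence $T_j\cup-T_j=g^{-1}(0)$, where the sign acts on $e_j$. This proves the
claim.

Consequently $T_j$ contains a continuum which meets both $\{t=0\}$ and $\{t=1\}$.

\smallskip\noindent{\bf Step 2: the cones become thin.}
Given $h$, let the list $V_1,V_2,\dots$ run through all the three-dimensional coordinate
subspaces, each one repeated $h$ times in a row. Fix one of them, $V$, with projection
$\Pi_V$. Let $Q$ and $Q'$ be the sets $K^i(z)\cap\overline B_1$ before and after the
$h$ cuts which use $V$. Then $|Q'|=2^{-h}|Q|$, and $Q'=Q\cap\Pi_V^{-1}(\Pi_VQ')$.

Suppose that $\Pi_VQ'$ contains a ball of radius $\varrho$ centered at $\Pi_Vx_0$, with
$x_0\in Q'$. Then $x_0+\frac\varrho2(Q-x_0)\subset Q'$, so $(\varrho/2)^N\le2^{-h}$.
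Later cuts only make the set smaller.

Therefore, as $h\to\infty$, any Hausdorff limit of the final sets is a convex set,
containing $0$, whose projections onto all these subspaces $V$ have empty interior. Such
a set lies in a two-dimensional subspace.

\smallskip\noindent{\bf Step 3: a continuum of needles.}
Map the continuum of Step 1 by $z\mapsto(t,\mu_{K(z)})$, where $K(z)$ is the final cone.
We obtain continua $\cC_h$ in the compact metrizable space
$[0,1]\times\mathcal P(\Sf^{N-1})$, where $\mathcal P$ denotes the probability measures.
A subsequence converges in the Hausdorff metric to a continuum $\cC$ which meets
$\{t=0\}$ and $\{t=1\}$. By Step 2 and Lemma~\ref{needle}, each point of $\cC$ has the
form $(t,\sigma_\#\nu)$ with $\sigma\in\Sigma$, and
\begin{equation}\label{good}
\int_0^\pi\ell(t,\sigma(\theta))\,d\nu(\theta)\le0 .
\end{equation}
If $N=2$, such a continuum is obtained from a single application of
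Lemma~\ref{select}, with $k=1$, $m=0$ and fiber $\R^2$. Indeed, the uniform measure on
a half circle has the form $\sigma_\#\nu$.

Let $\tilde\cC\subset[0,1]\times\Sigma$ be the preimage of $\cC$. It is compact, and
$\cC$ is its quotient by reversal. Some component of $\tilde\cC$ meets both $\{t=0\}$
and $\{t=1\}$. Otherwise an open and closed subset of $\tilde\cC$ would contain the
first fiber and miss the second. Its union with its reversal would then disconnect $\cC$.

\smallskip\noindent{\bf Step 4: the symmetric path.}
Let $\vartheta(x)\in[0,\pi]$ be the angle between $x$ and a fixed direction of the
axis. For $(t,\sigma)\in\tilde\cC$ define
\[
\Theta_\sigma(x)=|x|\,\sigma(\vartheta(x)),\qquad
v_{t,\sigma}=\gamma(t)\circ\Theta_\sigma .
\]
The map $\Theta_\sigma$ preserves $|x|$. It is $1$-Lipschitz, because $\sigma$ and
$\vartheta$ do not increase angles. By homogeneity,
$D\Theta_\sigma(x)x=\Theta_\sigma(x)$ almost everywhere. So $v_{t,\sigma}\in X$ is
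axially symmetric, and it equals $\gamma(t)$ if $\gamma(t)$ is radial.

The law of $\vartheta$ on the sphere is $\nu$. So Lemma~\ref{contr} and \eqref{good} give
\begin{align*}
f(v_{t,\sigma})&\le\int_\Omega
L\big(\Theta_\sigma x,\gamma(t)(\Theta_\sigma x),D\gamma(t)(\Theta_\sigma x)\big)\,dx\\
&=f(\gamma(t))+\int_0^\pi\ell(t,\sigma(\theta))\,d\nu(\theta)\le f(\gamma(t)).
\end{align*}
The maps $v_{t,\sigma}$ are uniformly bounded and uniformly Lipschitz, and they depend
continuously on $(t,\sigma)$ in the uniform norm. If two of them, $v'$ and $v''$, are
close enough in that norm, then \eqref{cvx} and the uniform continuity of $L$ on
compact sets give
\[
f\big((1-s)v'+sv''\big)\le(1-s)f(v')+sf(v'')+\eps\qquad(0\le s\le1).
\]
By Step 3 there is a finite chain of points of $\tilde\cC$, with arbitrarily small
steps, from $\{t=0\}$ to $\{t=1\}$. The polygonal path through the corresponding maps
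$v_{t,\sigma}$ is the required $\tilde\gamma$.

\smallskip\noindent{\bf Step 5: the critical point.}
The equality of the two levels follows at once. Choose axially symmetric paths
$\gamma_h\in\Gamma$ with $\max f\circ\gamma_h\to c$. Apply Lemma~\ref{minimax} with
$k=1$, $b=c$ and $\lambda=f\circ\gamma_h$, taking for $\gamma_0$ the endpoints of
$\gamma_h$. Here $c(\gamma_0)\ge c$, because a continuum in an open subset of $X$ lies
in a path component of that subset. We obtain a Palais--Smale sequence at level $c$
whose distance from the closed subspace of axially symmetric maps tends to zero. We
conclude by $(PS)_c$ and \eqref{limit}.
\qed

\subsection{Proof of Theorem~\ref{main3}}
Fix a small $\eps>0$. Put $\Lambda=c+\eps$ and choose $\gamma\in\Gamma$ with
$f\circ\gamma<\Lambda$.

Apply Proposition~\ref{fold} with $k=1$, $m=0$ and $\lambda=f\circ\gamma$. Complete each
frame $e_1,\dots,e_{N-1}$ to a positively oriented basis, and rotate this basis to the
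standard one. We get a continuum in $\{f<\Lambda\}$ which contains $0$, meets
$\{f<0\}$, and consists of maps even in $x_1,\dots,x_{N-1}$. Since $f$ is continuous, we
may therefore assume that $\gamma$ itself consists of such maps. We may also assume
that it is polygonal, with vertices supported in a ball $B_R$.

For $(t,s)$ in the rectangle $[0,1]\times[-R,R]$, and with $x=(x',x_N)$, put
\[
v^\pm(t,s)(x)=\gamma(t)(x',s\pm|x_N|).
\]
These maps are even in all the variables, they depend continuously on $(t,s)$, and
\[
f(v^+)+f(v^-)=2f(\gamma(t))<2\Lambda .
\]
We have $v^+=0$ on the sides $t=0$ and $s=R$, and $v^-=0$ on the side $s=-R$. Moreover
$f(v^+)<0$ on a small boundary arc $I$ around the corner $(1,-R)$.

The closed sets $\{f(v^+)\le\Lambda\}$ and $\{f(v^+)\ge\Lambda\}$ cover the rectangle.
By the classical crossing lemma for a square (the Hex theorem), one of two cases occurs.
\begin{itemize}
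\item The first set contains a continuum joining $\{t=0\}\cup\{s=R\}$ to $I$.
\item The second set contains a continuum joining $\{s=-R\}$ to $\{t=1\}$. On it
$f(v^-)<\Lambda$, and $f(v^-)\le2f(\gamma(1))-\Lambda<0$ where $t=1$.
\end{itemize}
Using $v^+$ in the first case and $v^-$ in the second, we obtain a continuum $T$ of maps
even in all the variables. It lies in $\{f\le\Lambda\}$, and it contains $0$ and a map
$v^*$ with $f(v^*)<0$.

Now unfold with $n=N$. The family $v\mapsto\cU v$, $v\in T$, is admissible for
$\gamma_0=(0,\cU v^*)$. We have $a(\gamma_0)=0$ and $c(\gamma_0)\ge c$. Apply
Lemma~\ref{minimax} with $b=c$ and $\lambda=\Lambda-\cA$, and let $\eps\to0$. We obtain
a Palais--Smale sequence $(u_h)$ at level $c$, and maps $v^h$ even in all the variables,
with $\|u_h-\cU v^h\|_X\to0$ and $\cA(v^h)\to0$. If $(u_h)$ is bounded, then so is
$(v^h)$, and Lemma~\ref{rigid} concludes the proof.
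\qed

\begin{remark}\label{appl}
Let $L=j(\xi)+\frac1p|s|^p-F(s)$ with $j$ and $F$ of class $C^1$. Assume that $j$ is
rotation invariant, strictly convex and comparable to $|\xi|^p$, and that
$Dj(\xi)\cdot\xi\le\mu_0j(\xi)$ with $\mu_0\geq p$. Assume also that
\[
|\nabla F(s)|\le C(|s|^{r_1-1}+|s|^{r_2-1}),\qquad
0<\mu F(s)\le\nabla F(s)\cdot s\quad(s\ne0),
\]
where $p<r_1\le r_2<p^*$ and $\mu>\mu_0$. Then $c>0$, and the sequence of
Theorem~\ref{main3} is bounded, as one sees from $f(u_h)-\mu^{-1}f'(u_h)u_h$. Its strong
convergence in $L^{r_1}\cap L^{r_2}$ gives $\int\nabla F(u_h)\cdot(u_h-u)\to0$. The
standard monotonicity argument then gives $u_h\to u$ in $X$. Hence the system
\[
-{\rm div}\,Dj(Du)+|u|^{p-2}u=\nabla F(u)\quad\text{in }\R^N
\]
has a radial solution at the unrestricted mountain pass level. No homogeneity of $j$ is
required.
\end{remark}

\subsection{Proof of Proposition~\ref{sharp}}
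The functional is the sum of a convex lower semi-continuous term and a smooth one. So
\eqref{key} holds, and the critical points are the weak solutions in $H^1\cap L^4$ of
$-\Delta u=\mu(1-|u|^2)u$ with Neumann conditions \cite{DM}. Write $\bar u$ for the mean
value of $u$. Every admissible family contains a map with $\bar u=0$, and $f$ has a
positive infimum on such maps. Hence $c:=c(\gamma_0)>0$.

Let $\mu=\mu_1+\eps$. The $\R^k$-valued eigenfunctions for $\mu_1$ are
$\phi_A(x)=\rho(|x|)Ax$, with $A\in\R^{k\times N}$ and a fixed profile $\rho$. With
$Y=A^TA$, and a constant $C_0>0$,
\[
\frac{(\int|\phi_A|^2)^2}{\int|\phi_A|^4}
=C_0\,\frac{({\rm tr}\,Y)^2}{({\rm tr}\,Y)^2+2\,{\rm tr}\,Y^2}
\le\kappa_j:=C_0\frac{j}{j+2},\qquad j={\rm rank}\,A .
\]
Equality holds if the nonzero singular values of $A$ coincide. So there is an
eigenfunction $\phi=O(\sqrt\eps)$ with $f(\phi)=f(0)-\kappa_k\eps^2/(4\mu)$.

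Consider $\gamma(t)=t+\chi(|t|)\phi$ for $t\in\Dis^k$, where $0\le\chi\le1$ is
continuous, $\chi=1$ on $[0,\frac12]$ and $\chi(1)=0$. Since $\phi$ is odd,
\[
f(\gamma(t))=f(\chi\phi)-\tfrac\mu4|B_1|\,(2|t|^2-|t|^4)+O(\eps|t|^2).
\]
For small $\eps$ the right-hand side is at most $f(\phi)$. Therefore
\begin{equation}\label{cup}
0<c\le f(0)-\frac{\kappa_k\eps^2}{4\mu}.
\end{equation}
In particular no constant solution has energy $c$.

Let $u$ be a solution with $f(u)=c$, and let $v=u-\bar u\ne0$. Test the equation with
$v$, and use $(|y|^2y-|z|^2z)\cdot(y-z)\ge\frac12(|y|^2+|z|^2)|y-z|^2$. We get
\[
\int|Dv|^2+\frac\mu2\int(|u|^2+|\bar u|^2)|v|^2\le\mu\int|v|^2 .
\]
Since $\int|Dv|^2\ge\mu_1\int|v|^2$, it follows that $|\bar u|$, $\|v\|_{L^4}$ and
$\|v\|_{H^1}$ are $O(\sqrt\eps)$. Testing with constants shows that $\bar u$ is the mean
value of $|u|^2u$, so $\bar u=O(\eps^{3/2})$. Testing with $u$ gives
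$f(u)=f(0)-\frac\mu4\int|u|^4$. Together with \eqref{cup}, this yields
\[
\frac{\kappa_k\eps^2}{\mu}\le\mu\int|u|^4=\mu\int|u|^2-\int|Du|^2
\le\eps\int|v|^2+O(\eps^3).
\]
Suppose that there are $O(N-k+1)$-invariant solutions of this kind for a sequence
$\eps\to0$. After rotations, the subspace $E$ of invariance is fixed. Along a
subsequence, $u/\sqrt\eps$ converges to some $U$, weakly in $H^1\cap L^4$ and strongly in
$L^2$, and $\eps^{-2}\int|u|^4$ converges to a number $\zeta$. We have $\bar U=0$ and
$\int|DU|^2\le\mu_1\int|U|^2$, so $U=\phi_A$ for some $A$. Moreover
\[
\zeta\ge\kappa_k/\mu_1^2,\qquad \int|U|^2\ge\mu_1\zeta,\qquad \int|U|^4\le\zeta .
\]
Thus $U\ne0$ and $(\int|U|^2)^2/\int|U|^4\ge\kappa_k$, which forces ${\rm rank}\,A=k$.
But $U$ inherits the invariance, so $A$ vanishes on $E$ and ${\rm rank}\,A\le k-1$. This
contradiction concludes the proof.
\qed

\end{document}
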